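\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{framed}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{mydef}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{rhp}{Riemann--Hilbert problem}

\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Inverse scattering for the MTM with one transformation]{Inverse scattering for the massive Thirring model with one gauge transformation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Pelinovsky and Saalmann on the inverse scattering transform for the massive Thirring model in laboratory coordinates. One gauge transformation regularizes the spectral problem at the origin and at infinity together. The Sobolev estimates on the reflection coefficients then follow from one elementary inequality, and the solution is read off from the value of one Riemann--Hilbert problem at the origin. The proof covers the original class $H^2\cap H^{1,1}$ of initial data and also the larger class $H^{1,1}$.
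\end{abstract}

\maketitle

\section{Introduction}

The massive Thirring model (MTM), which goes back to \cite{Thirring}, describes a self-interacting Dirac field on the line. In laboratory coordinates it reads
\begin{equation}\label{mtm}
\left\{\begin{array}{l}
i(u_t+u_x)+v+|v|^2u=0,\\
i(v_t-v_x)+u+|u|^2v=0.
\end{array}\right.
\end{equation}
Its integrability was found by Mikhailov \cite{M} and by Kuznetsov and Mikhailov \cite{KM}. Namely, (\ref{mtm}) is equivalent to the identity
\begin{equation}\label{zc}
L_t-A_x+[L,A]=0,\qquad \lambda\neq0,
\end{equation}
where $\sigma_3=\diag(1,-1)$ and
\begin{align*}
L&=\frac i4\left(\lambda^2-\lambda^{-2}+|u|^2-|v|^2\right)\sigma_3
+\frac i2\begin{pmatrix}0&\lambda^{-1}\bar u-\lambda\bar v\\ \lambda^{-1}u-\lambda v&0\end{pmatrix},\\
A&=\frac i4\left(\lambda^2+\lambda^{-2}-|u|^2-|v|^2\right)\sigma_3
-\frac i2\begin{pmatrix}0&\lambda^{-1}\bar u+\lambda\bar v\\ \lambda^{-1}u+\lambda v&0\end{pmatrix}.
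\end{align*}

The difficulty in the scattering theory of $L$ is that its potential part is unbounded both as $\lambda\to0$ and as $\lambda\to\infty$. After the works of Villarroel \cite{V} and Zhou \cite{Z95}, the inverse scattering transform in weighted Sobolev spaces was established by Pelinovsky and Saalmann \cite{PS}. They apply one gauge transformation for small $\lambda$ and another for large $\lambda$, match the two families of Jost functions, and study two Riemann--Hilbert problems by means of oscillatory Cauchy integrals. Many of their estimates are adapted from the analysis of the derivative NLS equation in \cite{PSh}. The same two transformations are the basis of the studies of long-time asymptotics by Saalmann \cite{S} and by He, Liu, and Qu \cite{HLQ}. Our purpose is to prove the theorem of \cite{PS} by a shorter route.

Write $\langle x\rangle=(1+x^2)^{1/2}$, $L^{2,1}=\{f:\langle x\rangle f\in L^2(\R)\}$, and $H^{1,1}=\{f: f,f'\in L^{2,1}\}$. For $n\in\{1,2\}$, both components of the potential are taken in
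\[
X_n:=H^n(\R)\cap H^{1,1}(\R).
\]
The reflection coefficients will lie in the space $Y_n$ of functions $r\in H^1_{\rm loc}(\R\setminus\{0\})$ with
\begin{equation}\label{Y}
\int_\R\left[(\omega^{2n-2}+\omega^{-2n})|r(\omega)|^2+\min(1,\omega^2)\,|r'(\omega)|^2\right]d\omega<\infty .
\end{equation}
In the notation of \cite{PS}, we have $X_2=X_{(u,v)}$ and
\[
Y_2=X_{(r_+,r_-)}=\dot H^1(\R\setminus[-1,1])\cap\dot H^{1,1}([-1,1])\cap\dot L^{2,1}(\R)\cap\dot L^{2,-2}(\R).
\]

As in \cite{PS}, the existence of the solution is settled without scattering theory. The following fact is well known. We recall its proof, which rests on an $L^\infty$ bound going back to Delgado \cite{D}, in Section \ref{sec-time}.

\begin{thm}\label{thm-wp}
For $n\in\{1,2\}$ and $(u_0,v_0)\in X_n$, the system (\ref{mtm}) has exactly one solution $(u,v)\in C(\R,X_n)$ with initial value $(u_0,v_0)$.
\end{thm}

We can now state the main result. Eigenvalues, resonances, and reflection coefficients have the same meaning as in \cite{PS}; see Definition \ref{def}.

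\begin{thm}\label{thm-main}
Let $n\in\{1,2\}$, let $(u_0,v_0)\in X_n$ have no eigenvalues or resonances, and let $(u,v)\in C(\R,X_n)$ be the corresponding solution of (\ref{mtm}).
\begin{itemize}
\item[(i)] The reflection coefficients $r_\pm$ of $(u_0,v_0)$ belong to $Y_n$.
\item[(ii)] For every $t\in\R$, the potential $(u,v)(t,\cdot)$ has no eigenvalues or resonances. Its reflection coefficients are $r_\pm(\omega)e^{-it(\omega+\omega^{-1})/2}$ and belong to $Y_n$.
\item[(iii)] For every $(t,x)\in\R^2$, Riemann--Hilbert problem \ref{rhp} with the coefficients in {\rm (ii)} has exactly one solution $M(t,x;\cdot)$, and
\begin{equation}\label{rec}
u(t,x)=[M(t,x;0)]_{21},\qquad v(t,x)=\overline{[M(t,x;0)]_{12}}.
\end{equation}
\end{itemize}
\end{thm}

The case $n=2$ is \cite[Theorem 2]{PS}, with the recovery procedure written out. The case $n=1$, which was not reached there, requires no extra work.

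Two observations shorten the direct problem. First, the identity $(\omega\pm i)^2/\omega=\omega-\omega^{-1}\pm2i$ lets us treat $L$ as a single Kaup--Newell operator whose potential is a bounded function of the spectral parameter. The triangular transformation of \cite{KN,PSh} therefore has to be applied only once. Second, the resulting fundamental matrix has bounded variation in $x$, uniformly in the spectral parameter, and such a factor does not spoil Plancherel's inequality (Lemma \ref{lem-osc}). Plancherel's and Minkowski's inequalities are the usual tools here \cite{Z98,PSh}, but in this form they act directly on the scattering matrix. No Sobolev estimates on the Jost functions, no splitting into half-lines in $x$, and no second-order expansions are needed.

In the inverse problem, the Jost functions of the solution at time $t$ solve the Riemann--Hilbert problem, and uniqueness follows from the classical Liouville argument \cite{BC}. Here we follow two ideas of \cite{HLQ}, where $u,v$ and their first two derivatives are taken in $L^{2,1}$: both components are recovered from one Riemann--Hilbert problem, and the regularity of the solution is taken from the equation. Formula (\ref{rec}) is implicit in a remark in \cite[Section 4.2]{PS}. The time evolution is obtained by the standard argument with transition matrices \cite{FT}. The intermediate results of \cite[Section 4.4]{PS}, namely solvability for prescribed reflection coefficients and a norm bound for the inverse map, are not part of the theorem, and we neither use nor reprove them. Apart from (\ref{zc}), we rely only on textbook analysis.

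Section \ref{sec-Jost} introduces the transformation and the Jost functions, and Section \ref{sec-coef} defines the spectral data. Section \ref{sec-RH} contains the Riemann--Hilbert problem, the estimates, and the time evolution, which complete the proof. Section \ref{sec-conclusion} mentions some remaining questions.

\section{Jost functions}\label{sec-Jost}

Until Section \ref{sec-time}, the potential $(u,v)\in X_n$ is fixed and depends on $x$ only. We put
\[
\omega=\lambda^{-2},\qquad k=\tfrac12(\omega-\omega^{-1}),\qquad \rho=\tfrac12(|u|^2-|v|^2).
\]
The open upper and lower half-planes are denoted by $\C^\pm$, the operator norm of a matrix by $|\cdot|$, and the standard basis of $\C^2$ by $e_1,e_2$. We also write $F^*(\omega)=\overline{F(\bar\omega)}$. Conjugation of $L$ by the constant matrix $\diag(1,\lambda^{-1})$ gives the spectral problem
\begin{equation}\label{spec}
\psi_x=\cL\psi,\qquad
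\cL=\frac i2\begin{pmatrix}\rho-k&\bar u-\omega^{-1}\bar v\\ \omega u-v&k-\rho\end{pmatrix}.
\end{equation}

For $\omega\in\R\setminus\{0\}$, the matrix $\cL+\frac i2k\sigma_3$ is integrable in $x$. Hence (\ref{spec}) has unique matrix solutions $\Psi_\pm$ with $\Psi_\pm e^{ikx\sigma_3/2}\to I$ as $x\to\pm\infty$, and $\det\Psi_\pm=1$ because $\cL$ is traceless. If $(\psi_1,\psi_2)^T$ solves (\ref{spec}), then so does $(-\omega^{-1}\bar\psi_2,\bar\psi_1)^T$. Therefore
\begin{equation}\label{Psi}
\Psi_\pm=\begin{pmatrix}f_\pm&-\omega^{-1}\bar g_\pm\\ g_\pm&\bar f_\pm\end{pmatrix}e^{-ikx\sigma_3/2},
\end{equation}
and it suffices to study the functions $f_\pm(x;\omega)$ and $g_\pm(x;\omega)$.

\subsection{Transformation of the spectral problem}

For $c\in\{i,-i\}$, set $\tau=(\omega+c)^{-1}$, $s=1+c\,\omega^{-1}$, and
\[
q=\frac{\omega u-v}{\omega+c}=u-\tau(cu+v),\qquad
p=\frac{\omega\bar u-\bar v}{\omega+c}=\bar u-\tau(c\bar u+\bar v),\qquad
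T=\begin{pmatrix}1&0\\ q&s\end{pmatrix}.
\]

\begin{lem}\label{lem-gauge}
If $\psi$ solves (\ref{spec}), then $w=T\psi$ solves $w_x=(-\frac i2k\sigma_3+Q)w$, where
\[
Q=\begin{pmatrix}\delta&\frac i2p\\[2pt] q_x+i\left(\rho+c-\frac12pq\right)q&-\delta\end{pmatrix},
\qquad \delta=\frac i2(\rho-pq).
\]
\end{lem}

\begin{proof}
Since $c^2=-1$, we have $s(\omega+c)=2(k+c)$. Thus $\cL_{12}=\frac i2sp$ and $s\cL_{21}=i(k+c)q$. Substituting $\psi_1=w_1$ and $s\psi_2=w_2-qw_1$, we get
\begin{align*}
\partial_xw_1&=\tfrac i2(\rho-k)w_1+\tfrac i2p\,(w_2-qw_1),\\
\partial_xw_2&=q_xw_1+q\,\partial_xw_1+i(k+c)qw_1+\tfrac i2(k-\rho)(w_2-qw_1).
\end{align*}
Insert the first line into the second. The three multiples of $kqw_1$ cancel, and the stated system remains.
\end{proof}

The matrix $Q$ depends on $\omega$ only through $\tau$. Since $u$ and $v$ are bounded,
\begin{equation}\label{Qpoly}
Q=\sum_{j=0}^3\tau^jQ^{(j)}(x),\qquad Q^{(j)}\in L^{2,1}\cap H^{n-1}.
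\end{equation}
We take $c=\pm i$ when working in the closed half-plane $\overline{\C^\pm}$. There $|\tau|\le1$, and so
\begin{equation}\label{h}
|Q(x;\omega)|\le h(x):=\sum_{j=0}^3|Q^{(j)}(x)|,\qquad h\in L^1\cap L^2 .
\end{equation}
This bound is uniform up to both singular points $\omega=0$ and $\omega=\infty$.

\subsection{Continuation and limits of the Jost functions}

Define the unimodular functions
\[
\nu_\pm(x)=\exp\Big(\frac i4\int_{\pm\infty}^x(|u|^2+|v|^2)\,dy\Big).
\]

\begin{lem}\label{lem-Jost}
For every $x\in\R$, the functions $f_\pm$ and $g_\pm$ extend analytically to $\C^\mp$ and continuously to $\overline{\C^\mp}\setminus\{0\}$. In this set,
\begin{equation}\label{limits}
\lim_{\omega\to\infty}(f_\pm,g_\pm)=\nu_\pm^{-1}\,(1,-u),\qquad
\lim_{\omega\to0}(f_\pm,\omega^{-1}g_\pm)=\nu_\pm\,(1,-v).
\end{equation}
\end{lem}

\begin{proof}
We treat $(f_-,g_-)$, with $c=i$. For $(f_+,g_+)$, take $c=-i$ and integrate from $+\infty$. By Lemma \ref{lem-gauge}, for real $\omega\ne0$ the vector $m=T(f_-,g_-)^T$ solves
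\[
m=e_1+Km,\qquad (Km)(x)=\int_{-\infty}^x\diag\big(1,e^{ik(x-y)}\big)\,Q(y;\omega)\,m(y)\,dy .
\]
On $\overline{\C^+}\setminus\{0\}$ we have $\Imag k\ge0$, so (\ref{h}) gives $\|K^j\|\le\|h\|_{L^1}^j/j!$ on $L^\infty(\R)$. Hence $\|(I-K)^{-1}\|\le e^{\|h\|_{L^1}}$, and the series $m=\sum_jK^je_1$ converges uniformly. Its terms are continuous on this set and analytic in $\C^+$. The same follows for $m$, and for
\begin{equation}\label{fg}
f_-=m_1,\qquad g_-=\omega\tau\,(m_2-qm_1).
\end{equation}

Now let $\omega\to\infty$ or $\omega\to0$. In both cases $|k|\to\infty$ and $\tau$ converges, so $Q$ tends in $L^1$ to some $Q^0$. Put $m^0=\exp\big(\int_{-\infty}^xQ^0_{11}\,dy\big)e_1$. Then
\[
(I-K)(m-m^0)=e_2\int_{-\infty}^xe^{ik(x-y)}Q^0_{21}(y)m^0_1(y)\,dy+O\big(\|Q-Q^0\|_{L^1}\big).
\]
The integral tends to zero uniformly in $x$, as one sees by approximating $Q^0_{21}m^0_1$ in $L^1$ by test functions and integrating by parts. Thus $m\to m^0$.

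As $\omega\to\infty$, we have $(q,p)\to(u,\bar u)$, so $m^0=\nu_-^{-1}e_1$. As $\omega\to0$, we have $(q,p)\to(cv,c\bar v)$, so $m^0=\nu_-e_1$. Now (\ref{limits}) follows from (\ref{fg}).
\end{proof}

\section{Scattering coefficients}\label{sec-coef}

For real $\omega\neq0$, the two fundamental matrices differ by a factor independent of $x$. By (\ref{Psi}) it has the form
\begin{equation}\label{S}
\Psi_-=\Psi_+S,\qquad S(\omega)=\begin{pmatrix}a&-\overline{b_-}\\ b_+&\bar a\end{pmatrix},\qquad b_+=\omega b_- .
\end{equation}
These are the coefficients $a,b_\pm$ of \cite{PS}, where they are written as functions of $z=\omega^{-1}$. Indeed, the transformed solutions used there are $\left(\begin{smallmatrix}1&0\\u&1\end{smallmatrix}\right)\Psi_\pm$, and a common left factor does not change $S$.

Cramer's rule gives
\begin{equation}\label{a}
a=f_-f_+^*+\omega^{-1}g_-g_+^* .
\end{equation}
By Lemma \ref{lem-Jost}, this formula extends $a$ analytically to $\C^+$ and continuously to $\overline{\C^+}\cup\{\infty\}$, with the unimodular values
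\begin{equation}\label{a-limits}
a(0)=\nu_-/\nu_+,\qquad a(\infty)=\nu_+/\nu_- .
\end{equation}
By the maximum principle, the extension is determined by its values on $\R$. In particular, it does not depend on $x$.

\begin{mydef}\label{def}
The zeros of $a$ in $\C^+$ are called eigenvalues of $(u,v)$, and its zeros on $\R$ are called resonances. If there are none of either kind, the reflection coefficients are $r_\pm=b_\pm/a$.
\end{mydef}

In the latter case $1/a$ is bounded, since it is continuous on the compact set $\overline{\C^+}\cup\{\infty\}$.

\section{The Riemann--Hilbert problem}\label{sec-RH}

Throughout Sections \ref{sec-both}--\ref{sec-solv}, the potential $(u,v)\in X_n$ has no eigenvalues or resonances.

\subsection{Riemann--Hilbert problem for both components}\label{sec-both}

We use the first of the two problems of \cite{PS}.

\begin{framed}
\begin{rhp}\label{rhp}
Given $r_\pm$ and $x\in\R$, find a $2\times2$ matrix function $M(x;\cdot)$ with the following properties.
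\begin{enumerate}
\item It is analytic in $\C^\pm$ and extends continuously to $\overline{\C^\pm}$, with boundary values $M_\pm$.
\item It tends to $I$ as $|\omega|\to\infty$.
\item On $\R$ it satisfies $M_+=M_-(I+R)$, where $R(x;0)=0$ and
\[
R(x;\omega)=\begin{pmatrix}r_+\overline{r_-}&\overline{r_-}\,e^{-ikx}\\ r_+e^{ikx}&0\end{pmatrix},\qquad\omega\neq0.
\]
\end{enumerate}
\end{rhp}
\end{framed}

\begin{lem}\label{lem-exist}
For every $x\in\R$, this problem has a bounded solution $M$ with $\det M=1$ and
\begin{equation}\label{M0}
M(x;0)=\begin{pmatrix}\nu_+^2&\bar v\\ u&(1+u\bar v)\nu_+^{-2}\end{pmatrix}.
\end{equation}
\end{lem}

\begin{proof}
Let $(f,g)=(f_-,g_-)/a$ in $\C^+$, let $(f,g)=(f_+,g_+)$ in $\C^-$, and set
\[
N=\begin{pmatrix}f&-\omega^{-1}g^*\\ g&f^*\end{pmatrix}.
\]
This matrix is analytic off $\R$, and $\det N=1$ by (\ref{a}). By (\ref{limits}) and (\ref{a-limits}), its limits at $\infty$ and at $0$ are the same from both half-planes:
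\[
N(\infty)=\begin{pmatrix}\nu_+^{-1}&0\\-u\nu_+^{-1}&\nu_+\end{pmatrix},\qquad
N(0)=\begin{pmatrix}\nu_+&\bar v\nu_+^{-1}\\0&\nu_+^{-1}\end{pmatrix}.
\]
By (\ref{Psi}) and (\ref{S}), its boundary values on $\R\setminus\{0\}$ are
\[
N_+=\Psi_+\begin{pmatrix}1&0\\ r_+&1\end{pmatrix}e^{ikx\sigma_3/2},\qquad
N_-=\Psi_+\begin{pmatrix}1&-\overline{r_-}\\0&1\end{pmatrix}e^{ikx\sigma_3/2},
\]
so that $N_-^{-1}N_+=I+R$. Hence $M=N(\infty)^{-1}N$ has all the stated properties.
\end{proof}

\subsection{Estimates on the reflection coefficients}

Here $\omega\in\R\setminus\{0\}$ and $c=i$. The map $\omega\mapsto k$ takes each half-line diffeomorphically onto $\R$, with
\[
dk=\tfrac12(1+\omega^{-2})\,d\omega,\qquad \partial_k=\frac{2\omega^2}{1+\omega^2}\,\partial_\omega .
\]
Let $\cH$ be the space of functions of $\omega$ that are square integrable with respect to $dk$. It is the sum of two copies of $L^2_k(\R)$. Since $\langle k\rangle=\frac12|\omega+\omega^{-1}|$, definition (\ref{Y}) says that
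\begin{equation}\label{Yk}
r\in Y_n\quad\Longleftrightarrow\quad \langle k\rangle^{n-1}r\in\cH\ \text{ and }\ \partial_kr\in\cH .
\end{equation}
We also note that $\|\partial_k\tau\|_\cH^2\le2\int_\R|\tau|^4d\omega<\infty$.

Call a bounded continuous function $G(x;\omega)$ \emph{tame} if it is absolutely continuous in $x$ and $|G_x(x;\omega)|\le\gamma(x)$ for some $\gamma\in L^1(\R)$ independent of $\omega$. Tame functions form an algebra, which contains $\tau$.

\begin{lem}\label{lem-osc}
If $G$ is tame and $\phi\in L^2(\R)$, then for all real $x_1<x_2$,
\[
\Big\|\int_{x_1}^{x_2}e^{\pm ikx}\phi(x)\,G(x;\omega)\,dx\Big\|_\cH\le2\sqrt\pi\,\big(\sup|G|+\|\gamma\|_{L^1}\big)\|\phi\|_{L^2}.
\]
The same bound holds for pointwise limits of these integrals as $x_1\to-\infty$ or $x_2\to+\infty$, or both.
\end{lem}

\begin{proof}
Let $F_y=\int_y^{x_2}e^{\pm ikx}\phi(x)\,dx$. Plancherel's theorem gives $\|F_y\|_\cH\le2\sqrt\pi\|\phi\|_{L^2}$. After integration by parts, the integral in question equals
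\[
G(x_1;\omega)F_{x_1}+\int_{x_1}^{x_2}G_x(y;\omega)F_y\,dy .
\]
Its modulus is at most $|F_{x_1}|\sup|G|+\int_{x_1}^{x_2}\gamma(y)|F_y|\,dy$, and Minkowski's inequality gives the bound. The last assertion follows from Fatou's lemma.
\end{proof}

We shall twice use the following consequence of variation of constants. Let $U(x,y)$ be the propagator of a system $\psi_x=P\psi$, so that $\psi(x)=U(x,y)\psi(y)$. If $P$ is a $C^1$ function of a parameter with values in $L^1(y,x)$, then the derivative of $U$ in this parameter is
\begin{equation}\label{var}
\dot U(x,y)=\int_y^xU(x,\xi)\,\dot P(\xi)\,U(\xi,y)\,d\xi .
\end{equation}

\begin{lem}\label{lem-r}
The reflection coefficients $r_\pm$ are bounded and belong to $Y_n$.
\end{lem}

\begin{proof}
By Lemma \ref{lem-gauge}, the matrix $\Phi=e^{ikx\sigma_3/2}\,T\,\Psi_-\diag(1,s^{-1})$ satisfies
\begin{equation}\label{Phi}
\Phi_x=V\Phi,\qquad V=\begin{pmatrix}\delta&e^{ikx}Q_{12}\\ e^{-ikx}Q_{21}&-\delta\end{pmatrix}.
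\end{equation}
Since $T\to\diag(1,s)$ as $|x|\to\infty$, we have $\Phi(-\infty)=I$, and the first column of $\Phi(+\infty)$ is $(a,B)^T$ with $B=sb_+$. From $|V|\le h$ and Gronwall's inequality we get $|\Phi|\le e^{\|h\|_{L^1}}$ and $|\Phi_x|\le e^{\|h\|_{L^1}}h$. Thus the entries of $\Phi$ are tame. So are those of $\Phi^{-1}$, because $\det\Phi=1$. In the formulas
\[
r_-=\tau B/a,\qquad r_+=(1-i\tau)B/a,
\]
the factors $\tau$, $B$, $1/a$ are bounded, and $\partial_k\tau\in\cH$. By (\ref{Yk}), it remains to show that $\partial_ka$, $\partial_kB$, and $\langle k\rangle^{n-1}B$ belong to $\cH$.

\smallskip
\emph{Derivatives.} Apply (\ref{var}) to $U_\ell=\Phi(\ell)\Phi(-\ell)^{-1}$, the propagator of (\ref{Phi}) over $[-\ell,\ell]$:
\[
\partial_kU_\ell=\Phi(\ell)\Big(\int_{-\ell}^{\ell}\Phi^{-1}(\partial_kV)\,\Phi\,dx\Big)\Phi(-\ell)^{-1}.
\]
The outer factors are uniformly bounded. By (\ref{Qpoly}), the derivative in $\partial_kV$ falls either on $e^{\pm ikx}$ or on a power of $\tau$. The terms of the first kind are finitely many integrals as in Lemma \ref{lem-osc}, in which $\phi$ is an entry of $xQ^{(j)}\in L^2$. The terms of the second kind are bounded pointwise by $C\|h\|_{L^1}|\partial_k\tau|$. Hence $\partial_kU_\ell$ is bounded in $\cH$ uniformly in $\ell$. As $\ell\to\infty$, $U_\ell\to\Phi(+\infty)$ uniformly in $\omega$, so weak compactness gives $\partial_ka,\partial_kB\in\cH$.

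\smallskip
\emph{Decay.} The functions $\eta=\exp(-\int_x^\infty\delta\,dy)$, $\eta^{-1}$, and $G=\eta\Phi_{11}$ are tame. The first column of (\ref{Phi}) gives
\begin{equation}\label{col}
\eta\Phi_{21}=\int_{-\infty}^xe^{-iky}Q_{21}G\,dy,\qquad G_x=2\delta G+e^{ikx}Q_{12}\,\eta\Phi_{21}.
\end{equation}
By (\ref{Qpoly}) and Lemma \ref{lem-osc}, $\eta\Phi_{21}$ is bounded in $\cH$ uniformly in $x$, and its limit $B=\int_\R e^{-ikx}Q_{21}G\,dx$ belongs to $\cH$. This finishes the case $n=1$.

If $n=2$, then $Q_{21}\in H^1(\R)$. Integrating by parts and using (\ref{col}), we obtain
\[
ikB=\lim_{\ell\to\infty}\int_{-\ell}^\ell e^{-ikx}\,(\partial_xQ_{21}+2\delta Q_{21})\,G\,dx+\int_\R Q_{21}Q_{12}\,\eta\Phi_{21}\,dx .
\]
The first term is in $\cH$ by Lemma \ref{lem-osc}, since $\partial_xQ_{21}+2\delta Q_{21}$ is a polynomial in $\tau$ with coefficients in $L^2$. The second is in $\cH$ by Minkowski's inequality, since $|Q_{21}Q_{12}|\le h^2\in L^1$.
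\end{proof}

\subsection{Unique solvability of the Riemann--Hilbert problem}\label{sec-solv}

\begin{lem}\label{lem-unique}
The matrix $M$ of Lemma \ref{lem-exist} is the only solution of Riemann--Hilbert problem \ref{rhp}.
\end{lem}

\begin{proof}
Let $\widetilde M$ be any solution. Since $\det M=1$, the matrix $\widetilde MM^{-1}$ is analytic off $\R$. It is continuous across $\R$ and tends to $I$ at infinity. By the theorems of Morera and Liouville, it equals $I$.
\end{proof}

\begin{remark}
The problem is also uniquely solvable in its $L^2$ form, which computes $M$ from $r_\pm$ by a linear integral equation. Let $\mathcal CF(\omega)=\frac1{2\pi i}\int_\R\frac{F(\xi)}{\xi-\omega}d\xi$, with boundary values $\mathcal P^\pm F$. By Lemma \ref{lem-r}, $R\in L^2\cap L^\infty$. Cauchy's formula on large half-discs gives $M=I+\mathcal C[M_-R]$, so $\mu=M_--I$ belongs to $L^2(\R)$ and solves
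\[
\mu=\mathcal P^-[(I+\mu)R].
\]
If $\mu_0$ is the difference of two $L^2$ solutions, then $Z=\mathcal C[\mu_0R]$ satisfies $Z_-=\mu_0$ and $Z_+=Z_-(I+R)$. Thus $ZM^{-1}$ lies in the Hardy spaces $H^2(\C^+)$ and $H^2(\C^-)$ with equal boundary values. These spaces are orthogonal in $L^2(\R)$, so $\mu_0=0$.
\end{remark}

\subsection{Time evolution of the spectral data}\label{sec-time}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
For $W=(u,v)^T$, the system reads $W_t+\sigma_3W_x=\mathcal N(W)$, where $\mathcal N(W)=i(v+|v|^2u,\,u+|u|^2v)^T$. Translations form a strongly continuous group on $X_n$, and $\mathcal N$ is locally Lipschitz because $X_n$ is an algebra. Hence Duhamel's equation has a unique maximal solution, which continues as long as its $X_n$ norm stays bounded.

Along the lines $x-t={\rm const}$ we have $\dot u=i|v|^2u+iv$, and the first term only rotates the phase of $u$. The same holds for $v$ along $x+t={\rm const}$. By Gronwall's inequality,
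\[
\|u(t)\|_{L^\infty}+\|v(t)\|_{L^\infty}\le e^{|t|}\big(\|u_0\|_{L^\infty}+\|v_0\|_{L^\infty}\big).
\]
The Leibniz rule, together with $\|W_x\|_{L^4}^2\le C\|W\|_{L^\infty}\|W_{xx}\|_{L^2}$ when $n=2$, gives
\[
\|\mathcal N(W)\|_{X_n}\le C(1+\|W\|_{L^\infty}^2)\|W\|_{X_n}.
\]
A second use of Gronwall's inequality bounds $\|W(t)\|_{X_n}$ on bounded time intervals.
\end{proof}

\begin{lem}\label{lem-time}
Let $(u,v)\in C(\R,X_n)$ solve (\ref{mtm}), and put $E=\frac12(\omega+\omega^{-1})$. Then, for real $\omega\neq0$,
\[
a(t;\omega)=a(0;\omega),\qquad b_\pm(t;\omega)=e^{-iEt}\,b_\pm(0;\omega).
\]
\end{lem}

\begin{proof}
Fix $\omega$, let $\cA=\diag(1,\lambda^{-1})\,A\,\diag(1,\lambda)$, and let $U(x,y)$ be the propagator of (\ref{spec}) at time $t$. By (\ref{mtm}), $(u,v)\in C(\R,H^1)\cap C^1(\R,L^2)$. So $\cL$ is $C^1$ in $t$ with values in $L^1_{\rm loc}$, and (\ref{zc}) gives $\cL_t=\cA_x-[\cL,\cA]$ for almost every $x$. With $P=\cL$, the integrand in (\ref{var}) is therefore $\partial_\xi\big[U(x,\xi)\cA(\xi)U(\xi,y)\big]$, and
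\[
\partial_tU(x,y)=\cA(x)U(x,y)-U(x,y)\cA(y).
\]
Consequently $S_\ell=e^{ik\ell\sigma_3/2}\,U(\ell,-\ell)\,e^{ik\ell\sigma_3/2}$ satisfies
\[
\partial_tS_\ell=\widetilde\cA(\ell)S_\ell-S_\ell\,\widetilde\cA(-\ell),\qquad
\widetilde\cA(x)=e^{ikx\sigma_3/2}\cA(x)e^{-ikx\sigma_3/2}.
\]
Let $\ell\to\infty$. Since $U(\ell,-\ell)=\Psi_+(\ell)S\,\Psi_-(-\ell)^{-1}$, we have $S_\ell\to S$ for each $t$. Moreover, $\widetilde\cA(\pm\ell)\to\frac i2E\sigma_3$ locally uniformly in $t$, because the functions in a compact subset of $H^1(\R)$ vanish uniformly at infinity. Continuous dependence for linear differential equations now yields $S(t)=e^{iEt\sigma_3/2}S(0)e^{-iEt\sigma_3/2}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (i) is Lemma \ref{lem-r}. By Lemma \ref{lem-time}, $a$ is independent of $t$ on $\R$, and hence on $\overline{\C^+}$. So $(u,v)(t,\cdot)$ has no eigenvalues or resonances, and its reflection coefficients are $e^{-iEt}r_\pm$. They belong to $Y_n$ by Lemma \ref{lem-r} applied at time $t$, which proves (ii). Part (iii) follows from Lemmas \ref{lem-exist} and \ref{lem-unique} applied at time $t$, since (\ref{M0}) contains (\ref{rec}).
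\end{proof}

\begin{remark}
Two obstacles to the case $n=1$ are named at the end of \cite[Section 4]{PS}. One concerns the reconstruction formulas for $u_x$ and $v_x$, which (\ref{rec}) makes unnecessary. The other is the invariance of the space of reflection coefficients under the flow. In the variable $k$ this can be seen directly from (\ref{Yk}), because $|\partial_kE|=|k/E|\le1$.
\end{remark}

\section{Conclusion}\label{sec-conclusion}

The two singularities of the MTM spectral problem can be treated together. After one transformation, the potential is a cubic polynomial in the bounded parameter $(\omega\pm i)^{-1}$. In the variable $k$, the space of reflection coefficients of \cite{PS} becomes two copies of $H^1\cap L^{2,1}$. What remains is a Volterra series, Plancherel's theorem, and Liouville's theorem.

The bounds on $a$ and $B$ in the proof of Lemma \ref{lem-r} do not depend on the absence of zeros of $a$, so they are also available for potentials with solitons. We have not addressed the description of the range of the scattering map on $H^{1,1}$. It is also natural to ask whether the long-time asymptotics of \cite{S,HLQ} hold in this larger class.

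\end{document}
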